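\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\begin{document}
\title{Closed-form enumeration of partial $k$-trees and of definable classes of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed $k$ we prove that the exponential generating function of labelled partial $k$-trees is determined by a finite system of equations in elementary functions, that is, in algebraic functions, exponentials and logarithms. Such systems were known only for $k\le 2$. The result holds for every class of bounded tree-width that is definable in counting monadic second-order logic, in particular for every minor-closed class that excludes a planar graph. Furthermore, we show that this property of all definable subclasses characterizes the minor-closed classes of bounded tree-width.
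\end{abstract}
{\bf\small Keywords}: {\small partial $k$-trees, generating functions, monadic second-order logic, dissymmetry theorem}

\section{Introduction and main results}

A \emph{$k$-tree} is grown from a $k$-clique by repeatedly adding a vertex adjacent to all vertices of an existing $k$-clique. The subgraphs of $k$-trees are the \emph{partial $k$-trees}, or graphs of tree-width at most $k$. For $k=1$ they are the forests and for $k=2$ the series-parallel graphs.

Labelled $k$-trees were counted in 1969 \cite{BP}. For partial $k$-trees the generating function is known in two cases. Forests are counted by $\exp(T-T^2/2)$, where $T=xe^T$, and series-parallel graphs by a larger system with exponentials and logarithms \cite{BGKN}. Both systems come from the canonical decompositions along separators of size at most two \cite{CFKS}. Larger separators cross each other in complicated ways, as the case of size three already shows \cite{CK}.

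Drmota, Jin and Stufler \cite{DJS} determined the scaling limit and the local limit of random $k$-trees and pointed to the missing enumeration as the obstacle to treating partial $k$-trees. Since then, bounds on the number of partial $k$-trees have been obtained \cite{BNS}, and the chordal ones have been enumerated \cite{CDNR}. Recently Zou, Wang, Chang, Wang and Ku\v{z}elka \cite{Zou} found recurrences that count partial $k$-trees with any monadic second-order property in polynomial time. Their recurrences single out the vertex with the smallest label, which for generating functions amounts to differentiation. Recurrences of this kind thus lead to differential equations, and these need not be integrable in finite terms.

In this paper we show that a solution in finite terms exists for every $k$, in the same sense as for forests and series-parallel graphs.

\begin{definition}[closed form]\label{D:closed}
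The \emph{basic functions} are the power series
\[
\exp_{j,m}(z)=\sum_{n\equiv j \bmod m}\frac{z^n}{n!}
\qquad\text{and}\qquad
\int_0^1\frac{\alpha(t,\mathbf z)}{1-\beta(t,\mathbf z)}\,dt,
\]
where $\alpha,\beta\in\mathbb Q[t,\mathbf z]$ and $\beta(t,\mathbf 0)=0$. A power series $f(\mathbf x)$ over $\mathbb Q$ has a \emph{closed form} if $f=f(\mathbf 0)+y_1$, where $\mathbf y(\mathbf x)$ is the unique solution with $\mathbf y(\mathbf 0)=\mathbf 0$ of a finite system
\[
y_i=\Phi_i(\mathbf x,\mathbf y)-\Phi_i(\mathbf 0,\mathbf 0),\qquad \det\big(I-\partial_{\mathbf y}\Phi(\mathbf 0,\mathbf 0)\big)\ne0,
\]
in which every $\Phi_i$ is a basic function of some of the variables.
\end{definition}

The basic functions are elementary. The series $\exp_{j,m}$ is a linear combination of the functions $e^{\zeta z}$ with $\zeta^m=1$. By partial fractions in $t$, the integral equals
\begin{equation}\label{E:logs}
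r_0(\mathbf z)+\sum_i r_i(\mathbf z)\log s_i(\mathbf z)
\end{equation}
with algebraic functions $r_i$ and $s_i$. Polynomials are the case $\beta=0$.

We call a class of graphs \emph{definable} if it consists of the models of a sentence of counting monadic second-order logic (CMSO). Such a sentence may quantify over vertices, edges and sets of either, and may test the size of a set modulo a fixed integer. Our first main result is the following.

\begin{theorem}\label{T:main}
Let $\mathcal G$ be a definable class of graphs of bounded tree-width, and let $g_n$ be the number of its members with vertex set $\{1,\dots,n\}$. Then $\sum_n g_nx^n/n!$ has a closed form. In particular, this holds for the partial $k$-trees, for every $k$.
\end{theorem}

Minor-closed classes are definable \cite{GM20}, and those that exclude a planar graph have bounded tree-width \cite{GM5}. Theorem~\ref{T:main} applies to all of them, and also to their $t$-connected, regular, $3$-colourable or Hamiltonian members. It is a counterpart for graphs of the theorem that unambiguous context-free languages have algebraic generating functions \cite{CS}. Our second result shows that the bound on the tree-width cannot be dropped.

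\begin{theorem}\label{T:sharp}
For a minor-closed class $\mathcal G$ the following are equivalent.
\begin{enumerate}
\item $\mathcal G$ has bounded tree-width.
\item The exponential generating function of every definable subclass of $\mathcal G$ has a closed form.
\item The exponential generating function of every definable subclass of $\mathcal G$ satisfies an algebraic differential equation.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{T:main} has two parts. First we treat classes of bounded path-width. There a root is chosen at random, which produces an integral, and we show that the integrand is rational. Then we reduce tree-width to path-width, one order of separation at a time. Separations that differ by a part of small path-width are identified, and those that remain uncrossed form a tree. Every node of this tree is better connected than the graph itself. Counting nodes minus edges, as in the dissymmetry theorem \cite{BLL,CFKS}, gives the equations.

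Several ingredients are borrowed. The combination of saturation, clique separators and extremal minimum separators comes from the isomorphism test of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LPPS}. Checking a canonical separator by logical types is also the method of \cite{Zou}. The pumping in Lemma~\ref{L:strahler} follows the use of factorization forests for polyregular functions \cite{Boj}. Section~\ref{ss:cores} adapts the full closures and flowers of \cite{OSW,CW} and the uncrossing of \cite{CE80}, with path-width as the measure of size. Lemma~\ref{L:contract} is a version of the contraction of titanic sets \cite{GM10,HO}.

The systems that we obtain are very large and contain minus signs. We do not carry out their singularity analysis, and we do not address the conjectures of \cite{DJS} on limits of random partial $k$-trees. We expect that Theorem~\ref{T:main} extends to dense graphs.

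\begin{conjecture}
Every class of bounded clique-width that is definable in CMSO without edge-set quantifiers has an exponential generating function in closed form.
\end{conjecture}

Section~\ref{S:prel} collects the tools on closed forms, hypergraphs and logical types. Theorem~\ref{T:main} is proved in Section~\ref{S:main} and Theorem~\ref{T:sharp} in Section~\ref{S:sharp}.

\section{Closed forms, hypergraphs and types}\label{S:prel}

\subsection{Closure properties}

\begin{lemma}\label{L:closure}
The series with a closed form are closed under the following operations:
\begin{enumerate}
\item sums, products, and substitution of such series without constant term;
\item solving $\mathbf y=\Psi(\mathbf x,\mathbf y)$, when $\Psi(\mathbf 0,\mathbf 0)=\mathbf 0$ and $\det(I-\partial_{\mathbf y}\Psi(\mathbf 0,\mathbf 0))\ne0$;
\item partial differentiation.
\end{enumerate}
\end{lemma}
\begin{proof}
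For (1), join the defining systems. The Jacobian matrix is block triangular. For (2), join the systems defining the $\Psi_i$ and add the equations $y_i=\Psi_i$. By the Schur complement formula, the new determinant is the product of the given ones. For (3), note that derivatives of basic functions are basic. Differentiating a defining system gives a linear system for $\partial\mathbf y-\partial\mathbf y(\mathbf 0)$, with coefficients in closed form and the same determinant. Now apply (2).
\end{proof}

\subsection{Hypergraphs}\label{ss:hyper}
Fix finitely many \emph{colours} and \emph{letters}. Each has its own variable, and each letter has an arity. A \emph{hypergraph} $H$ has a finite set of coloured vertices and a finite set $E$ of edges of two kinds. The \emph{plain} edges form a simple graph. A \emph{lettered} edge carries a letter and a tuple of distinct vertices whose length is the arity of the letter. Parallel lettered edges are allowed. Let $w(H)$ be the product of the variables of all vertices and lettered edges. The generating function of a class $\mathcal K$ is
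\[
F_{\mathcal K}=\sum_{H\in\mathcal K}\frac{w(H)}{|\mathrm{Aut}(H)|},
\]
summed over isomorphism classes. For a class of graphs this is the usual exponential generating function.

For $X\subseteq E$ write $X^c=E\setminus X$. Let $\partial X$ be the set of vertices incident with both $X$ and $X^c$, and put $\kappa(X)=|\partial X|$. The function $\kappa$ is symmetric and submodular. Let $\mu(X)$ be the least possible maximum bag size of a path-decomposition of the hypergraph formed by $X$, where every edge has to lie in a bag. Then $\mu$ is monotone, and
\begin{equation}\label{E:split}
\mu(X)\le\max\{\mu(X\cap Y),\mu(X\setminus Y)\}+\kappa(Y).
\end{equation}
If $X_0\subseteq\dots\subseteq X_m$ and $\kappa(X_i)\le\lambda$ for all $i$, then
\begin{equation}\label{E:chain}
\mu(X_m\setminus X_0)\le\max_i\mu(X_i\setminus X_{i-1})+2\lambda.
\end{equation}
Both bounds follow by concatenating decompositions and adding the relevant boundaries to the bags.

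A \emph{branch-decomposition} is a subcubic tree whose leaves are the elements of $E$. Each tree edge \emph{displays} the two sets of leaves on its sides. The width is the maximum of $\kappa$ over the displayed sets, and the \emph{branch-width} of $H$ is the least possible width. The branch-width of a graph is at most its tree-width plus one \cite{GM10}. From now on $k\ge2$ is a fixed bound on the branch-width and on all arities.

\begin{lemma}\label{L:balanced}
Let $p>k$ and $\mu(Z)\ge p+2k$. Every branch-decomposition of width at most $k$ displays a set $Y$ with $\mu(Z\cap Y)\ge p$ and $\mu(Z\setminus Y)\ge p$.
\end{lemma}
\begin{proof}
Otherwise direct every tree edge away from a side whose intersection with $Z$ has $\mu<p$, and take a node without outgoing edges. A single edge of $H$ has $\mu\le k<p$. So the displayed sets at this node split $Z$ into at most three parts with $\mu<p$. Two applications of \eqref{E:split} give $\mu(Z)<p+2k$.
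\end{proof}

\subsection{Types and substitution}\label{ss:types}
A \emph{fragment} is a hypergraph with a tuple of distinguished vertices, its \emph{terminals}. In generating functions of fragments, terminals have weight one and are fixed by automorphisms. The \emph{type} of a fragment is the set of CMSO sentences of quantifier rank and moduli at most $r$ that it satisfies, where the terminals are constants. We use the following standard facts \cite[Chapters 5 and 7]{CE}. They also hold with coloured plain edges.
\begin{itemize}
\item[(T1)] For fixed $r$ and a bounded number of terminals there are finitely many types. When fragments are glued along terminals, or terminals are made ordinary vertices, the type of the result is determined by the types of the parts.
\item[(T2)] Suppose that each edge with certain letters is replaced by a fixed fragment that depends only on its letter. Then every CMSO property of the result, which may refer to the inserted fragments, is a CMSO property of the original hypergraph.
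\end{itemize}
For each fixed $p$, the condition $\mu(X)<p$ is expressible in CMSO, since bounded path-width is characterized by finitely many excluded minors.

Let $\sigma$ be a family of disjoint subsets of $E$, each with $\kappa=\lambda$. The hypergraph $H/\sigma$ arises by \emph{contracting} every $X\in\sigma$. This means that we delete $X$ and the vertices incident only with $X$, order $\partial X$, and add an edge on this tuple. Its letter is the type of the deleted fragment. We identify sets of edges of $H/\sigma$ with the subsets of $E$ that split no member of $\sigma$. This identification preserves $\kappa$.

Consider any CMSO property of pairs $(H,\sigma)$. By (T1), if $r$ is large enough, the property depends only on $H/\sigma$. By (T2), the quotients of the pairs with the property form a definable class $\mathcal Q$. Let $Z_\theta$ count the fragments of type $\theta$. Every boundary has $\lambda!$ orderings, so the substitution rule for labelled structures shows that
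\begin{equation}\label{E:subst}
\text{the pairs $(H,\sigma)$ with the property are counted by }\ F_{\mathcal Q}\big|_{z_\theta=Z_\theta/\lambda!},
\end{equation}
where $z_\theta$ is the variable of the letter $\theta$.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\begin{definition}[level]
A class of hypergraphs has \emph{level $\lambda$} if its members have branch-width at most $k$ and there is a constant $p$ such that, in every member,
\begin{equation}\label{E:level}
\mu(X)\ge p\ \text{ and }\ \mu(X^c)\ge p\quad\Longrightarrow\quad\kappa(X)\ge\lambda .
\end{equation}
\end{definition}
We may always assume that $p>k$. Every class of branch-width at most $k$ has level $0$. Hence Theorem~\ref{T:main} is a special case of the following statement.

\begin{proposition}\label{P:level}
For $0\le\lambda\le k+1$, every definable class of level $\lambda$ has a generating function in closed form.
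\end{proposition}

We use downward induction on $\lambda$. By Lemma~\ref{L:balanced}, $\mu(E)$ is bounded on a class of level $k+1$. This case is treated in Section~\ref{ss:path}, and the inductive step in Sections~\ref{ss:cores} and~\ref{ss:step}.

\subsection{Classes of bounded path-width}\label{ss:path}
Let $\mathcal K$ be a definable class on which $\mu(E)$ is bounded. Turn every lettered edge into a vertex with the same variable, and join it to its vertices by edges whose colours record their positions. This gives a definable class of coloured graphs with the same generating function. All of them have path-decompositions with bags of size at most some constant $c$.

Next, join by an edge of a new colour any two non-adjacent vertices that cannot be separated by fewer than $c$ other vertices. Such vertices share a bag, so the decomposition remains valid. No new edge crosses a separator of size less than $c$. The operation is injective and its image is definable. We may therefore assume that the graphs $G\in\mathcal K$ are \emph{saturated}: any two non-adjacent vertices can be separated by fewer than $c$ vertices.

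A \emph{piece} of $G$ is a connected vertex set $C$ together with an ordering of its neighbourhood $S=N(C)$. We regard it as the fragment $G[C\cup S]$ with terminals $S$. Edges between terminals are identified when pieces are glued. A piece is \emph{closed} if $S$ is a clique, possibly empty, and \emph{open} otherwise. By saturation, fewer than $c$ disjoint pieces are adjacent to both vertices of a given non-adjacent pair. Thus deleting a bounded set leaves a bounded number of open components.

For an open piece with $|S|\le3c$ we choose sets $L,R\subseteq S$ as follows. In both cases we take the first possible choice in a fixed order determined by the ordering of $S$.
\begin{itemize}
\item If $|S|\le2c$, then $L$ and $R$ are single non-adjacent vertices.
\item If $|S|>2c$, then $L$ and $R$ are disjoint sets of size at most $|S|/2$, and they are separated in $G[C\cup L\cup R]$ by at most $c-|S\setminus(L\cup R)|$ vertices of $C$.
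\end{itemize}
In the second case such sets exist, since some bag has at most half of $S$ on either side, and both sets are non-empty. Among the minimum subsets of $C$ that separate $L$ from $R$ in $G[C\cup L\cup R]$, there is a unique one closest to $L$, by submodularity. We call it the \emph{splitter} $B$ of the piece.

We have $1\le|B|\le c$, because $C$ is connected and adjacent to $L$ and $R$. Every component of $C-B$ again has at most $3c$ neighbours. Indeed, it has fewer than $|S|+c$ in the first case and at most $|S|/2+c$ in the second.

A \emph{run} on an open piece orders $B$, gives the components of $C-B$ the induced orderings of their neighbourhoods, and continues on the open ones. Its weight is the product of the numbers $1/|B|!$, so the runs on a piece have total weight one. The open pieces of a run form a rooted tree. Recall that the \emph{Strahler number} of a leaf is $1$. That of any other node is the maximum over its children, increased by one if the maximum is attained more than once.

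\begin{lemma}\label{L:strahler}
The Strahler number of every run is at most a constant $J=J(c)$.
\end{lemma}
\begin{proof}
List the vertices in order of first appearance in a path-decomposition. This encodes $G$ by a word over an alphabet depending only on $c$, with one position per vertex, in which adjacency is definable in monadic second-order logic.

For a tuple $\bar s$ of at most $3c$ vertices, let $f(\bar s)$ be the union of the splitters of the open pieces with ordered neighbourhood $\bar s$. Then $|f(\bar s)|\le b:=c^2$, and the relation $y\in f(\bar s)$ is definable on the word. Take types of words of a rank that determines this relation and also the statement $|f(\bar s)|\le b$. These types form a finite monoid. By Simon's factorization forest theorem \cite{Simon}, the positions are the leaves, in order, of a tree of height at most $d=d(c)$ with the following property. Every inner node either has two children, or all its children have the same idempotent type. Call two siblings \emph{near} if their distance is at most $b+1$.

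Let $y\in f(\bar s)$, let $N$ be an ancestor of $y$, and let $N'$ be its child containing $y$. We claim that $N'$ is near the first child, the last child, or a child containing an entry of $\bar s$. Otherwise $N'$ is the middle one of $2b+3$ consecutive children that have the same idempotent type and contain no entry of $\bar s$. Replace each of them by a copy of $N'$. The type of the word with the parameters $\bar s$ does not change, so $|f(\bar s)|\le b$ still holds. By idempotency, however, the copies of $y$ in the $2b+1$ inner copies of $N'$ all belong to $f(\bar s)$. This proves the claim.

For a position $s$, let $g(s)$ be the set of positions $y$ such that, for every ancestor $N$ of $y$, the child containing $y$ is near the first child, the last child, or a child containing $s$. Then $|g(s)|\le(4b+7)^d$. By the claim, every $y\in f(\bar s)$ lies in $g(s)$ for some entry $s$ of $\bar s$. To find $s$, look at the lowest ancestor of $y$ that contains an entry.

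Now fix a run. For every vertex $y$ in the splitter of one of its pieces, choose a neighbour $\pi(y)$ of that piece with $y\in g(\pi(y))$. The arcs from $\pi(y)$ to $y$ form a forest. The number of arcs crossing any gap between consecutive positions is bounded in terms of $c$. Indeed, the lowest common ancestor of $\pi(y)$ and $y$ is one of at most $d$ nodes spanning the gap. Its child containing $y$ is near the first child, the last child, or a child at the gap. Further down, the path to $y$ always uses a child near the first or the last one. So there are boundedly many choices for $y$.

For a piece $D$ of the run, let $F_D$ be the part of the forest on the splitters of $D$ and its descendants. It contains all forest descendants of each of its vertices. The parents of its roots lie in $N(D)$, so it has at most $m=3c(4b+7)^d$ components. Let $\gamma(D)$ be the largest number of arcs of one component of $F_D$ that cross one gap.

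Suppose that $D$ has $2m+1$ disjoint descendants with $\gamma\ge j$, and choose a witnessing tree in each. Three of these trees lie in one component $T$ of $F_D$. If $j=0$, this gives $\gamma(D)\ge1$. If $j\ge1$, call them $T_1,T_2,T_3$ in the order of their witnessing gaps. The tree $T-T_2$ is connected and contains $T_1$ and $T_3$, so it crosses the gap of $T_2$. In both cases $\gamma(D)\ge j+1$.

Choose $a$ with $2^a\ge2m+1$. A node of Strahler number at least $s+a$ has $2^a$ disjoint descendants of Strahler number at least $s$. By induction, Strahler number at least $ja+1$ forces $\gamma\ge j$. Since $\gamma$ is bounded, the lemma follows.
\end{proof}

A closed piece has no splitter, and we root it by means of its atoms. An \emph{atom} of a graph is a maximal vertex set that induces a subgraph without a clique separator, the empty clique included. By splitting along clique separators one obtains a tree-decomposition whose bags are the atoms, each occurring once, and whose adhesion sets are cliques \cite{Leimer}. In particular, distinct atoms intersect in a clique. For a clique $Q$, let $n(Q)$ be the number of components of the graph minus $Q$ whose neighbourhood is all of $Q$.

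\begin{lemma}\label{L:atoms}
Let $(C,S)$ be a closed piece. In the graph $G[C\cup S]$, the set $S$ is not an atom, and
\begin{equation}\label{E:atoms}
1=\#\{\text{atoms }A\supseteq S\}-\sum_{\text{cliques }Q\supsetneq S}\max\{n(Q)-1,0\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be a clique. The atoms containing $Q$ form a subtree $T_Q$ of the decomposition. By the Helly property of subtrees, every component counted by $n(Q)$ meets an atom of $T_Q$. Thus $n(Q)=0$ if $Q$ is an atom. Since $n(S)=1$, the set $S$ is not an atom.

Suppose that $Q$ is not an atom. For $A\in T_Q$, the set $A\setminus Q$ is connected and adjacent to every vertex of $Q$, since otherwise $A$ has a clique separator. So it lies in a component counted by $n(Q)$. Two atoms of $T_Q$ give the same component if and only if no edge between them has adhesion set exactly $Q$. Hence for every clique $Q$ there are exactly $\max\{n(Q)-1,0\}$ edges with adhesion set $Q$. Equation \eqref{E:atoms} says that $T_S$ has one more node than it has edges.
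\end{proof}

For an atom $A\supseteq S$, let $M_A$ be the set of vertices of $A\setminus S$ that have degree less than $c$ in $G[A]$. This set is non-empty. To see this, take a path-decomposition of $G[A]$ in which no bag contains another. If it has one bag, any vertex of $A\setminus S$ will do. Otherwise take a vertex that occurs only in an end bag, avoiding a fixed bag that contains $S$.

For $u\in M_A$, let $B_{A,u}$ consist of $u$ and its neighbours in $A\setminus S$. If $A$ is a clique, then $S\cup B_{A,u}=A$. If not, then $S\cup B_{A,u}$ contains a non-adjacent pair, since otherwise the neighbours of $u$ in $A$ would form a clique separator of $A$. This has two consequences.
\begin{itemize}
\item[(A1)] The set $B_{A,u}$ determines $A$.
\item[(A2)] Every closed piece $D\subseteq C\setminus B_{A,u}$ is disjoint from $A$.
\end{itemize}
For (A2), we may assume that $A$ is not a clique. One vertex of the non-adjacent pair then lies outside $D\cup N(D)$. If $A$ met $D$, the clique $A\cap N(D)$ would separate $A$.

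\begin{proof}[Proof of Proposition~\ref{P:level} for $\lambda=k+1$]
We also consider \emph{marked} pieces, in which a subset $M$ of $C$ is distinguished. Choose the rank $r$ so large that types determine membership in $\mathcal K$, being a piece, and the conditions used below on splitters, cliques and atoms.

We only use types whose unmarked version occurs in a member of $\mathcal K$, with at most $3c$ terminals. By (T1), any fragment of such a type can be substituted into that member. It is therefore itself a piece of a member of $\mathcal K$, and all of the above applies to it.

Let $\mathbf x$ be the variables of the vertex colours. Let $Z_\eta$ count the unmarked closed pieces of type $\eta$. Let $Y_{\theta,j}$ count the marked open pieces of type $\theta$ together with a run of Strahler number $j$, subject to the condition that no closed component arising in the run contains a mark. Each object is also weighted by the weight of its run and by $t^{|M|}$.

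A piece with an ordered non-empty set $B\subseteq C$ is given by the marked coloured graph on $S\cup B$ and by the set of components of $C-B$. By (T1), its type with terminals $S\cup B$ is determined by that graph and by the number of components of each type on each subset of $S\cup B$. Types form a finite semigroup under gluing, so these numbers matter only up to a threshold and a period $m$. The closed components therefore contribute polynomials in the series $Z_\eta$ and $\exp_{i,m}(Z_\eta)$. We denote this finite list of series by $\mathbf e$ and treat its entries as variables for the moment. The open components are bounded in number and contribute polynomials in the $Y_{\theta,j}$. The set $B$ contributes $t^{|M\cap B|}/|B|!$ times a non-constant monomial in $\mathbf x$.

Let $\mathcal R$ be the ring of fractions $\alpha/(1-\beta)$ with $\alpha,\beta\in\mathbb Q[t,\mathbf x,\mathbf e]$ and $\beta$ in the ideal $(\mathbf x)$. Summing over all configurations in which $B$ is the splitter and the resulting type is $\theta$ gives an equation for $Y_{\theta,j}$. In a run of Strahler number $j$, at most one child has Strahler number $j$. So for fixed $j$ these equations are linear in the $Y_{\cdot,j}$. Their coefficients are polynomials in $t,\mathbf x,\mathbf e$ and the $Y_{\cdot,i}$ with $i<j$, and they vanish at $\mathbf x=\mathbf 0$. By induction on $j$ and Cramer's rule, $Y_{\theta,j}\in\mathcal R$.

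Now sum \eqref{E:atoms} over all closed pieces of type $\eta$. In the first term we write
\[
\#\{\text{atoms }A\supseteq S\}=\sum_{A}\ \sum_{u\in M_A}\ \int_0^1t^{|M_A|-1}\,dt .
\]
By (A1), the pairs $(A,u)$ correspond bijectively to the triples $(M,u,B)=(M_A,u,B_{A,u})$, and being such a triple is a CMSO condition. We mark $M$ and decompose along $S\cup B$, which has at most $2c$ vertices. By (A2), no closed component contains a mark, either at this step or in any subsequent run. By Lemma~\ref{L:strahler}, the open components are counted by the series $\sum_{j\le J}Y_{\theta,j}$. The vertex $u$ supplies a factor $t$. Hence the first term contributes the integral of an element of $(\mathbf x)\mathcal R$.

In the second term we decompose along $Q$, so that all components are closed. We have $\max\{n-1,0\}=n-\mathbf 1_{n\ge1}$, and the weight $n$ amounts to distinguishing one component. So this term contributes a polynomial in $\mathbf x$ and $\mathbf e$ that vanishes at $\mathbf x=\mathbf 0$. Altogether,
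\[
Z_\eta=\int_0^1R_\eta\big(t,\mathbf x,\mathbf e(\mathbf Z)\big)\,dt,\qquad R_\eta\in(\mathbf x)\mathcal R .
\]
The right-hand side is a basic function of $\mathbf x$ and $\mathbf e-\mathbf e(\mathbf 0)$, and it vanishes at $\mathbf x=\mathbf 0$. By Lemma~\ref{L:closure}, every $Z_\eta$ has a closed form. Finally, a graph is a set of closed pieces without terminals, so $F_{\mathcal K}$ is a polynomial in $\mathbf e$.
\end{proof}

\subsection{Cores and their tree}\label{ss:cores}
Let $\lambda\le k$, and let $H$ be a hypergraph of branch-width at most $k$ that satisfies \eqref{E:level} with $p>k$. Put
\[
q=p+k,\qquad h=q+2k .
\]
We call $X\subseteq E$ \emph{tight} if $\kappa(X)\le\lambda$, \emph{large} if $\mu(X)\ge p$, and \emph{heavy} if $\mu(X)\ge q$. Sets that are not heavy are \emph{light}. By \eqref{E:split}, if a tight set splits a heavy set, then one of the two parts is large. Submodularity and \eqref{E:level} give the uncrossing rule:
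\begin{itemize}
\item[(U)] If $X$ and $Y$ are tight, and $X\cap Y$ and $(X\cup Y)^c$ are large, then $X\cap Y$ and $X\cup Y$ are tight.
\end{itemize}

\begin{definition}[core]
A \emph{core} is a tight set $X$ with $\mu(X)\ge h$ such that $X\setminus Y$ is heavy for every tight $Y\subsetneq X$.
\end{definition}

\begin{lemma}\label{L:cores}
\leavevmode
\begin{enumerate}
\item The intersection of two cores is empty or heavy.
\item Let $X$ be tight with $X^c$ large. If $X$ contains no core, then $\mu(X)<h+k$. Otherwise $X$ contains a largest core $X^\circ$, and $\mu(X\setminus X^\circ)<h$.
\item If $X$ is tight and both $X$ and $X^c$ contain a core, then $((X^\circ)^c)^\circ=(X^c)^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the cores $X$ and $Y$ have a light intersection, then $X\setminus Y$ and $Y\setminus X$ are large by \eqref{E:split}. By (U) applied to $X$ and $Y^c$, the set $X\setminus Y$ is tight. Since $X$ is a core, $X\cap Y=\emptyset$.

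(2) Call a chain $X=X_0\supsetneq\dots\supsetneq X_m$ of tight sets with light differences a \emph{peeling} of $X$. We claim that every core $O\subseteq X$ lies in every $X_i$. Suppose that $O\subseteq X_{i-1}$. Then $O\setminus X_i$ is light, so $O\cap X_i$ is large by \eqref{E:split}. Also $(O\cup X_i)^c\supseteq X^c$ is large. By (U), $O\cap X_i$ is tight, and since $O$ is a core it equals $O$. This proves the claim.

Take a peeling that cannot be extended. By \eqref{E:chain}, $\mu(X\setminus X_m)<h$. If $\mu(X_m)\ge h$, then $X_m$ is a core, and it contains all cores in $X$. Otherwise $X$ contains no core, and $\mu(X)<h+k$ by \eqref{E:split}.

(3) The complements of a peeling from $X$ to $X^\circ$ form a peeling from $(X^\circ)^c$ to $X^c$. By the claim, these two sets contain the same cores.
\end{proof}

Let $\mathcal C$ be the set of cores whose complement contains a core. Every $X\in\mathcal C$ has $\kappa(X)=\lambda$. Put $X'=(X^c)^\circ$. By Lemma~\ref{L:cores}, the map $X\mapsto X'$ is an inclusion-reversing involution of $\mathcal C$, and for $X,Y\in\mathcal C$ we have $X\subseteq Y'$ if and only if $X\cap Y=\emptyset$.

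We say that $X$ \emph{crosses} $Y$ if each of $X,X'$ meets each of $Y,Y'$. These four intersections are then heavy. Let $\mathcal N=\mathcal N(H)$ be the set of members of $\mathcal C$ that cross no member of $\mathcal C$.

For $X,Y\in\mathcal N$, one of $X,X'$ is contained in one of $Y,Y'$, and $X$ is never contained in both $Y$ and $Y'$. By Dunwoody's theorem \cite{Dun}, a finite poset with such an involution is the set of oriented edges of a tree. Here $X'$ is the reverse of $X$, and $X\subseteq Y$ means that some directed path starts with $X$ and ends with $Y$.

The \emph{star} of a node is the set of oriented edges that end at it. Equivalently, a star is a family $\sigma\subseteq\mathcal N$ of disjoint sets such that, for every $Y\in\mathcal N$, one of $Y,Y'$ is contained in a member of $\sigma$. If $\mathcal N$ is empty, the only star is $\emptyset$. A tree has one more node than it has edges, so
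\begin{equation}\label{E:euler}
1=\#\{\text{stars}\}-\#\big\{\{X,X'\}:X\in\mathcal N\big\}.
\end{equation}
The next two lemmas show that contracting a star raises the level.

\begin{lemma}\label{L:contract}
Let $\sigma$ be a family of disjoint tight sets $Z$, each with $\mu(Z)\ge h$ and $Z^c$ large. Then $H/\sigma$ has branch-width at most $k$.
\end{lemma}
\begin{proof}
We contract the members one at a time. This does not change $\kappa$ or $\mu$ on subsets of the remaining members. Take a branch-decomposition of width at most $k$. By Lemma~\ref{L:balanced}, some tree edge splits $Z$ into two large parts. Subdivide this edge, attach a leaf for the contracted set $Z$, and remove the old leaves in $Z$.

The new leaf has $\kappa(Z)\le k$. Every other tree edge now displays a set $Y\cup Z$, where $Y$ was displayed before and $Y\cap Z$ is large. By \eqref{E:level} in $H$, we have $\kappa(Y\cap Z)\ge\lambda\ge\kappa(Z)$. Submodularity gives $\kappa(Y\cup Z)\le\kappa(Y)\le k$.
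\end{proof}

\begin{lemma}\label{L:raise}
For every star $\sigma$, the hypergraph $H/\sigma$ satisfies \eqref{E:level} with $\lambda+1$ in place of $\lambda$ and $h+3k$ in place of $p$.
\end{lemma}
\begin{proof}
Write $\mu_\sigma$ for $\mu$ in $H/\sigma$. Call a subset of $E$ \emph{compatible} if it splits no member of $\sigma$. Suppose that $Y$ is compatible and tight, with $\mu_\sigma(Y)\ge h+3k$ and $\mu_\sigma(Y^c)\ge h+3k$.

Each of $Y$ and $Y^c$ either contains a member of $\sigma$ or has $\mu=\mu_\sigma$. In particular both are heavy, and by Lemma~\ref{L:cores}(2) both contain a core. The set $Y\setminus Y^\circ$ contains no member of $\sigma$ and has $\mu<h$. So $\mu_\sigma(Y^\circ)>k$ by \eqref{E:split}, and likewise for $(Y^c)^\circ$. Hence
\begin{equation}\label{E:notin}
\text{neither $Y^\circ$ nor $(Y^c)^\circ$ is contained in a member of $\sigma$.}
\end{equation}

Consider the ordered partitions $(P_1,\dots,P_m)$ of $E$ that refine $(Y,Y^c)$, in which all parts are compatible, tight and heavy, and all unions $P_1\cup\dots\cup P_i$ are tight. The pair $(Y,Y^c)$ is one of them. Choose one with $m$ maximal.

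Let $P$ be a part that contains a core. Then $P^\circ\in\mathcal C$, and $(P^\circ)'=(P^c)^\circ$ by Lemma~\ref{L:cores}(3). Every member of $\sigma$ lies in $P^\circ$ or in $(P^\circ)'$. We claim that $P^\circ\in\mathcal N$.

Suppose that some $W\in\mathcal C$ crosses $P^\circ$. A member $Z$ of $\sigma$ does not cross $W$. It contains neither $W$ nor $W'$, since both of these meet $P^\circ$ and $(P^\circ)'$. So $Z\subseteq W$ or $Z\subseteq W'$, and $W$ is compatible. The four sets $P\cap W$, $P\setminus W$, $W\setminus P$ and $(P\cup W)^c$ are heavy. By (U), $P\cap W$ and $P\setminus W$ are tight.

Let $L$ be the union of the parts before $P$, and $R$ the union of those after $P$. If one of these is empty, replacing $P$ by $P\cap W,\,P\setminus W$ contradicts the maximality of $m$. Otherwise consider the array
\[
\begin{pmatrix}L\cap W& L\setminus W\\ R\cap W& R\setminus W\end{pmatrix}.
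\]
Each row and each column is a heavy set split by a tight set, so it has a large entry. Hence both entries of one diagonal are large. Replacing $W$ by $W^c$ if necessary, we may assume that $L\cap W$ and $R\setminus W$ are large. By (U), the set $L\cup W$ is tight. By (U) again, so is $(L\cup W)\cap R^c=L\cup(P\cap W)$. So $P$ can be replaced by $P\cap W,\,P\setminus W$ in this case too. This contradiction proves the claim.

Since $\sigma$ is a star, $P^\circ$ or $(P^\circ)'$ is contained in a member of $\sigma$. The set $(P^\circ)'$ contains $Y^\circ$ or $(Y^c)^\circ$, so it is ruled out by \eqref{E:notin}. Thus $P^\circ$ is a member of $\sigma$, and it is a single edge of $H/\sigma$. Lemma~\ref{L:cores}(2) and \eqref{E:split} give $\mu_\sigma(P)<h+k$. The same bound holds for a part without a core, where $\mu_\sigma=\mu$. By \eqref{E:chain}, $\mu_\sigma(E)<h+3k$. This contradicts the choice of $Y$.
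\end{proof}

\subsection{The inductive step}\label{ss:step}
\begin{proof}[Proof of Proposition~\ref{P:level} for $\lambda\le k$]
Let $\mathcal K$ be a definable class of level $\lambda$, and assume the proposition for level $\lambda+1$. All notions of Section~\ref{ss:cores} are expressible in CMSO. Choose the rank $r$ large enough for the properties used below.

Let $\Theta$ be the set of types of the members of $\mathcal N(H)$, for all $H\in\mathcal K$ and all orderings of their boundaries. For $\theta\in\Theta$, let $Z_\theta$ count all fragments of type $\theta$.

Let $\mathcal K_1$ be the class of quotients $H/\sigma$, where $H\in\mathcal K$ and $\sigma$ is a star. Let $\mathcal K_2$ be the class of quotients $H/\{X,X'\}$, where $H\in\mathcal K$ and $X\in\mathcal N(H)$. Both are definable by Section~\ref{ss:types}, and both have branch-width at most $k$ by Lemma~\ref{L:contract}. The class $\mathcal K_1$ has level $\lambda+1$ by Lemma~\ref{L:raise}. So does $\mathcal K_2$, because $\mu(X^c\setminus X')<h$ and hence $\mu$ is bounded on its members. Summing \eqref{E:euler} over $\mathcal K$ and using \eqref{E:subst}, we obtain
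\begin{equation}\label{E:diss}
F_{\mathcal K}=\big(F_{\mathcal K_1}-F_{\mathcal K_2}\big)\big|_{z_\theta=Z_\theta/\lambda!}.
\end{equation}
It remains to show that the $Z_\theta$ have closed forms.

For each $\theta\in\Theta$, fix one member of $\mathcal K$ together with a set in $\mathcal N$ of type $\theta$. Substitute an arbitrary fragment $X$ of type $\theta$ for that set. By (T1), the result $H$ lies in $\mathcal K$, and $X\in\mathcal N(H)$. Let $\sigma_X$ consist of the maximal members of $\mathcal N(H)$ that are properly contained in $X$. Then $\sigma=\sigma_X\cup\{X'\}$ is the star containing $X'$.

Contract the members of $\sigma_X$. Contract also $X^c$, to an edge with a new letter $*$, and give the terminals of $X$ new colours $1,\dots,\lambda$. Let $\mathcal K_\theta$ be the class of hypergraphs obtained in this way. Since the part outside $X$ is fixed, this class is definable by (T1) and (T2). It has branch-width at most $k$ by Lemma~\ref{L:contract}.

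Every set of edges of such a hypergraph corresponds to a set of edges of $H/\sigma$ with the same $\kappa$. Its value of $\mu$ is at most $\mu_\sigma+k$, as one sees by adding $\partial X$ to all bags. By Lemma~\ref{L:raise}, the class $\mathcal K_\theta$ has level $\lambda+1$.

Every member of $\mathcal K_\theta$ uses the letter $*$ and each new colour exactly once. Therefore
\[
F_{\mathcal K_\theta}=z_*\,x_1\cdots x_\lambda\,\Psi_\theta ,
\]
where $\Psi_\theta$ does not involve these $\lambda+1$ variables. It is a partial derivative of $F_{\mathcal K_\theta}$, so it has a closed form by the induction hypothesis and Lemma~\ref{L:closure}. The substitution rule gives the system
\begin{equation}\label{E:system}
Z_\theta=\Psi_\theta\big|_{z_\eta=Z_\eta/\lambda!\ (\eta\in\Theta)},\qquad\theta\in\Theta .
\end{equation}

Suppose that $\sigma_X$ has at most one member. Since $X$ is a core, the rest of $X$ is heavy. It therefore has more than $\lambda$ vertices, and one of them is a non-terminal vertex of the quotient. So every monomial of $\Psi_\theta$ either contains a vertex variable or has degree at least two in the $z_\eta$. The right-hand side of \eqref{E:system} and its Jacobian matrix with respect to the $Z_\eta$ thus vanish at the origin. By Lemma~\ref{L:closure}, the $Z_\theta$ have closed forms. By \eqref{E:diss}, so does $F_{\mathcal K}$.
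\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}

The implication from (1) to (2) is Theorem~\ref{T:main}.

For the implication from (2) to (3), consider a system $\mathbf y=\Phi(x,\mathbf y)-\Phi(0,\mathbf 0)$ as in Definition~\ref{D:closed}. By \eqref{E:logs}, the variables, the $\Phi_i$ and all their partial derivatives generate a ring of finite transcendence degree over $\mathbb Q$. Substituting the solution $\mathbf y(x)$ is a ring homomorphism, so it does not increase the transcendence degree. Let $K$ be the field of fractions of the image. The relation
\[
\mathbf y'=(I-\partial_{\mathbf y}\Phi)^{-1}\,\partial_x\Phi
\]
shows that $K$ is closed under differentiation. Hence $y_1$ and its derivatives are algebraically dependent over $\mathbb Q$.

Finally, suppose that $\mathcal G$ has unbounded tree-width. Then it contains all square grids \cite{GM5}. Take a deterministic Turing machine that, on empty input, enters a special state exactly at times $m_1<m_2<\cdots$ with $m_{i+1}/m_i\to\infty$. A monadic second-order sentence can say that a graph is a square grid whose rows carry the successive configurations of the machine, and that the last row shows the special state. Numbering the initial configuration $1$, we see that the $m_i\times m_i$ grids form a definable subclass of $\mathcal G$. Its generating function has non-zero coefficients exactly at the exponents $m_i^2$.

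By the gap theorem of Maillet and Ostrowski (see \cite{LR}), a series $\sum_i a_ix^{n_i}$ with all $a_i\ne0$ and with $n_{i+1}/n_i$ unbounded satisfies no algebraic differential equation. Thus (3) fails, and the proof is complete. \qed

\end{document}
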